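# Multilateral basic hypergeometric series without the Karlsson–Minton condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosengren reduced a multilateral $A_{n-1}$ basic hypergeometric series with $n+p$ pairs of parameters to a $p$-fold sum, assuming that $p$ of the pairs have quotients in $\{1,q,q^2,\dots\}$. We remove this assumption. For free parameters the series equals a single $p$-fold contour integral, and also an explicit combination of $\binom{n+p}{p}$ unilateral $p$-fold series. Rosengren's theorem is a case in which one of these series survives and terminates. We prove that his assumption is necessary for a formula of the factorized shape that he obtained. We also prove the corresponding integral formula for $C_n$, which establishes in all ranks a half-index identity proposed by Okazaki and Smith.

## 1. Introduction and results

### Notation

Fix $0<|q|<1$ and put
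$$(x)_\infty=\prod_{j\ge0}(1-xq^j),\qquad (x)_k=\frac{(x)_\infty}{(xq^k)_\infty},\qquad \theta(x)=(x,q/x)_\infty ,$$
where several arguments denote a product. Then $\theta(qx)=\theta(1/x)=-\theta(x)/x$. The product of the coordinates of a vector is denoted by the corresponding capital letter, as in $Z=z_1\cdots z_n$. For an integer vector $y$, $|y|$ is the sum of its coordinates. We write $\Delta(z)=\prod_{k<l}(z_l-z_k)$ and $d^*u=du/(2\pi iu)$.

Throughout, $n\ge1$, $p\ge0$ and $r=n+p$. For $a,b\in(\mathbb C^*)^r$ and $z\in(\mathbb C^*)^n$, let
$$S_N(z)=\sum_{\substack{y\in\mathbb Z^n\\|y|=N}}\frac{\Delta(zq^y)}{\Delta(z)}\prod_{k=1}^n\prod_{j=1}^r\frac{(a_jz_k)_{y_k}}{(b_jz_k)_{y_k}},\qquad F(z;t)=\sum_{N\in\mathbb Z}S_N(z)t^N .$$
The series $S_N$ converges absolutely for $|q^{1-n}B/A|<1$, and $F$ does for $|q^{1-n}B/A|<|t|<1$ (see §3). All identities are understood to hold where no denominator vanishes.

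### Known results

For $p=0$, Gustafson [G1] evaluated $S_0$ and $F$ as products. Rosengren [R1, Theorem 3.1] reduced $S_0$ to a finite $p$-fold sum under the *Karlsson–Minton condition*
$$a_{n+i}=q^{m_i}b_{n+i},\qquad m_i\in\mathbb Z_{\ge0},\qquad 1\le i\le p. \tag{KM}$$
This extended results of Schlosser [S1]. A $C_n$ analogue, under a similar condition, is in [R2]. To my knowledge these are still the most general proved dimension-changing formulas for such multilateral series; see the survey [S2].

Related work has gone in other directions.

* Kajihara's transformations [K] change the dimension, but concern unilateral series. The elliptic extensions [KN, R3] concern terminating series, and Rains's transformations [Ra] relate two integrals.
* Connection formulas of Slater type, such as [IN], relate multilateral series of the same dimension.
* In one variable there are expansions of a very-well-poised ${}_8\psi_8$ in balanced ${}_4\phi_3$ series; see [CS] and the references there. This is the level $n=2$, $p=1$.
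* Dimofte, Gaiotto and Paquette [DGP, §8] predicted on physical grounds that certain multilateral sums for unitary groups ("Dirichlet half-indices") equal integrals for a dual group ("Neumann half-indices"). Okazaki and Smith [OS, §2] proposed the symplectic version and checked it by series expansion in low rank. I know of no proof of these predictions in general rank.

### New results

Put
$$E(x)=\prod_{j=1}^r(b_jx,q/a_jx)_\infty,\qquad M=\prod_{i,j=1}^r(b_i/a_j)_\infty,\qquad K=M\,\frac{\prod_{k,l=1}^n(qz_k/z_l)_\infty}{\prod_{k=1}^nE(z_k)} .$$
If $M\neq0$, there is a cycle $\Gamma$ with winding number $1$ about $0$ and all the points $b_jq^m$, and winding number $0$ about all the points $a_jq^{-m}$, where $m\ge0$. When $|b_j|<1<|a_j|$ for all $j$, the unit circle will do. Define
$$\langle\varphi(U)\rangle=\frac{(q)_\infty^p}{p!}\int_{\Gamma^p}\varphi(U)\prod_{i\ne j}(u_i/u_j)_\infty\prod_{i=1}^p\frac{\prod_{k=1}^n\theta(z_ku_i)}{\prod_{j=1}^r(u_i/a_j,b_j/u_i)_\infty}\,d^*u_i ,$$
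where $U=u_1\cdots u_p$. For $p=0$ this means $\varphi(1)$.

**Theorem 1.** *Let $M\ne0$. If $|q^{1-n}B/A|<1$, then*
$$S_0(z)=\frac{K}{(q,q^{1-n}B/A)_\infty}\Big\langle\big(qU/AZ,\;q^{1-n}BZ/U\big)_\infty\Big\rangle. \tag{1}$$
*If $|q^{1-n}B/A|<|t|<1$, then*
$$F(z;t)=\frac{K}{(t,q^{1-n}B/At)_\infty}\big\langle\theta(AZt/U)\big\rangle. \tag{2}$$

The series form of this result also covers $M=0$. For $J\subset\{1,\dots,r\}$ with $p$ elements, let $b_J=(b_j)_{j\in J}$ and $B_J=\prod_{j\in J}b_j$. For $\nu\in\mathbb Z_{\ge0}^J$, put
$$T_J(\nu)=\frac{\Delta(b_Jq^\nu)}{\Delta(b_J)}\prod_{j\in J}\prod_{i=1}^r\frac{(b_j/a_i)_{\nu_j}}{(qb_j/b_i)_{\nu_j}},$$
$$\kappa_J=\prod_{k,l=1}^n(qz_k/z_l)_\infty\;\prod_{k=1}^n\frac{\prod_{j\in J}\theta(b_jz_k)}{E(z_k)}\;\prod_{i\notin J}\frac{\prod_{j=1}^r(b_i/a_j)_\infty}{\prod_{j\in J}(b_i/b_j)_\infty}.$$

**Theorem 2.** *If $|q^{1-n}B/A|<1$, then*
$$S_0(z)=\sum_{\#J=p}\kappa_J\,\frac{(qB_J/AZ,\,q^{1-n}BZ/B_J)_\infty}{(q,\,q^{1-n}B/A)_\infty}\sum_{\nu\in\mathbb Z_{\ge0}^J}T_J(\nu)\,\frac{(q^nB_J/BZ)_{|\nu|}}{(qB_J/AZ)_{|\nu|}}\,q^{|\nu|}. \tag{3}$$

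Under (KM), only $J=\{n+1,\dots,r\}$ contributes, and (3) is exactly Rosengren's theorem, with the same convergence condition (see §4). His finite sum depends on $z$ only through $Z$. The next theorem shows that this feature characterizes (KM).

**Theorem 3.** *Let $n\ge2$. Fix $a,b$ with $|q^{1-n}B/A|<1$, and suppose that $S_0$ is not identically zero as a function of $z$. The following are equivalent.*

*(i) There are meromorphic functions $\varphi,\rho$ on $\mathbb C^*$ such that*
$$S_0(z)=\varphi(Z)\prod_{k=1}^n\rho(z_k)\prod_{k,l=1}^n(qz_k/z_l)_\infty .$$

*(ii) Condition (KM) holds after the $a_j$ and the $b_j$ are separately permuted.*

Theorem 4, in §6, is the $C_n$ analogue of Theorem 1.

Theorems 1 and 2 are the promised extension of Rosengren's theorem to free parameters. Formula (2) is of the type predicted in [DGP], and Theorem 4 is the identity proposed in [OS]. For those two formulas the contribution is the proof.

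The idea of starting from Gustafson's sum in dimension $n+p$ is taken from [R1]. In place of the induction used there, we combine a one-variable bilinear relation between bilateral series and contour integrals with a form of Jacobi's complementary minor identity. Integrals pairing theta functions with polynomials, and bilinear relations for them, appear in work of Tarasov and Varchenko [TV, T]. The relations needed here are proved directly.

## 2. Preliminaries

We quote three summation theorems.

* **Gustafson's $A$-type ${}_1\psi_1$ sum** [G1, Theorem 1.17] is the case $p=0$ of (2). It appears in this notation as the case $p=0$ of the generalized ${}_1\psi_1$ formula in [R1, §4.4].
* **Gustafson's $C_n$ sum** [G2] is the case $p=0$ of (13) below. It is used only in §6.
* **Ramanujan's sum** [GR, (II.29)] states that, for $|\gamma/\alpha|<|t|<1$,
$$\frac{\theta(\alpha t)}{(t,\gamma/\alpha t)_\infty}=\frac{(\gamma,q/\alpha)_\infty}{(q,\gamma/\alpha)_\infty}\sum_{N\in\mathbb Z}\frac{(\alpha)_N}{(\gamma)_N}t^N. \tag{4}$$

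We also use Andréief's identity
$$\det\Big(\int f_jg_l\Big)_{j,l=1}^p=\frac1{p!}\int\det(f_j(v_i))\det(g_l(v_i)),$$
and the following observation.

**(∗)** Let $\mathcal V$ be a space of functions of dimension at most $p$. An antisymmetric function of $v_1,\dots,v_p$ that lies in $\mathcal V$ in each variable equals $\det(\vartheta_l(v_i))$ for some $\vartheta_1,\dots,\vartheta_p\in\mathcal V$.

Indeed, such a function lies in $\Lambda^p\mathcal V$, which has dimension at most one.

**Lemma 1.** *Given functions $\psi_0,\dots,\psi_{r-1}$, write $\Psi_m(x_1,\dots,x_m)=\det(\psi_{i-1}(x_k))_{k,i=1}^m$. Suppose that there are constants $C_{ij}$ and $I_{jl}$ such that*
$$g_l(x)=\sum_{\substack{i,j\ge0\\ i+j\le r-1}}C_{ij}\,\psi_i(x)\,I_{jl}\qquad(1\le l\le p)$$
*at the points $x=z_1,\dots,z_n,w_1,\dots,w_p$. Suppose also that $g_l(z_k)=0$ for all $k,l$. Then*
$$\Psi_n(z)\det(g_l(w_i))_{i,l=1}^p=(-1)^{\binom p2}\,\Psi_r(z,w)\,\det(I_{j-1,l})_{j,l=1}^p\prod_{i=n}^{r-1}C_{i,r-1-i}.$$

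*Proof.* Set $C_{ij}=0$ for $i+j\ge r$, and let $L_{il}=\sum_jC_{ij}I_{jl}$. Take the $r\times r$ matrix whose rows are $(\psi_0,\dots,\psi_{r-1})$ evaluated at $z_1,\dots,z_n,w_1,\dots,w_p$. Multiply it on the right by the matrix whose first $n$ columns are the first $n$ unit vectors and whose last $p$ columns form $L$.

The product is block triangular, with diagonal blocks $(\psi_{i-1}(z_k))$ and $(g_l(w_i))$. The right factor has determinant $\det(L_{il})_{n\le i<r,\,1\le l\le p}$. This last matrix is the product of $(C_{ij})_{n\le i<r,\,0\le j<p}$, which vanishes below its antidiagonal, and $(I_{jl})_{0\le j<p,\,1\le l\le p}$. Taking determinants gives the claim. ∎

## 3. Proof of Theorem 1

We may assume $p\ge1$, since for $p=0$ formula (2) is Gustafson's and Step 3 applies unchanged.

For a scalar $z$, put $\omega_y(z)=\prod_{j=1}^r(a_jz)_y/(b_jz)_y$. Then
$$E(z)\,\omega_y(z)=e_y(z)E(zq^y),\qquad e_y(z)=A^y\big((-z)^yq^{y(y-1)/2}\big)^r. \tag{5}$$
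This function is $O(1)$ as $y\to+\infty$ and $O(|A/B|^y)$ as $y\to-\infty$, locally uniformly in $z,a,b$. Hence
$$\psi_i(z)=\sum_{y\in\mathbb Z}\omega_y(z)\,t^y(zq^y)^i\qquad(i\ge0)$$
converges absolutely for $|q^{-i}B/A|<|t|<1$, and $E\psi_i$ is holomorphic on $\mathbb C^*$. Expanding the Vandermonde determinant gives
$$\Delta(z)F(z;t)=\Psi_n(z), \tag{6}$$
and proves the convergence statements of §1.

In Step 1, and in Step 2 until its last paragraph, we assume
$$|b_j|<1<|a_j|\quad(1\le j\le r),\qquad |q^{1-r}B/A|<|t|<1. \tag{7}$$
Call $z\in\mathbb C^*$ *generic* if $|z|\notin|q|^{\mathbb Z}$ and $E$ has no zero on $zq^{\mathbb Z}$.

### Step 1. A bilinear relation

**Lemma 2.** *Let $h$ be holomorphic on $\mathbb C^*$ with $h(qv)=(At)^{-1}(-qv)^{-r}h(v)$. Put*
$$G(v)=\frac{h(v)}{\prod_j(b_jv,1/a_jv)_\infty},\qquad I_j(h)=\oint_{|v|=1}G(v)v^{j+1}d^*v,\qquad g(v)=\frac{At(-v)^rh(v)}{E(v)}.$$
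*Then, for generic $z$,*
$$g(z)=\sum_{i+j\le r-1}C_{ij}\,\psi_i(z)\,I_j(h).$$
*The constants $C_{ij}$ do not depend on $h$ or $z$, and $C_{i,r-1-i}=(-1)^r(At-q^{-i}B)$.*

*Proof.* Let
$$P(x)=\prod_j(1-a_jx)=\sum_dP_dx^d,\qquad Q(x)=\prod_j(1-b_jx/q)=\sum_dQ_dx^d .$$
On $zq^{\mathbb Z}$ define $\mu(zq^y)=\omega_y(z)t^y$. The definitions give
$$g(v)=tP(v)G(v),\qquad g(qv)=Q(qv)G(v),\qquad Q(qx)\mu(qx)=tP(x)\mu(x). \tag{8}$$
It follows that $\mu(qx)g(qx)=\mu(x)g(x)$. So $\mu(x)g(x)=g(z)$ for all $x\in zq^{\mathbb Z}$.

Consider the polynomial
$$R(x,v)=\frac{Q(x)-Q(qv)}{1-x/qv}-t\,\frac{P(x)-P(v)}{1-x/v}=\sum_{i+j\le r-1}C_{ij}\,x^iv^{j+1}.$$
Here $C_{ij}=tP_{i+j+1}-q^{j+1}Q_{i+j+1}$, which has the stated value when $i+j=r-1$. We must show that
$$\sum_{x\in zq^{\mathbb Z}}\mu(x)\oint_{|v|=1}G(v)R(x,v)\,d^*v=g(z).$$

Put $c(x)=\oint_{|v|=1}G(v)(1-x/v)^{-1}d^*v$ and $\tau(x)=\mu(x)Q(x)c(x/q)$. By (8), the summand equals
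$$\tau(x)-\tau(qx)+\mu(x)\Big(\oint_{|v|=1}-\oint_{|v|=|q|}\Big)\frac{g(v)}{1-x/v}\,d^*v .$$
The function $c$ is bounded near $0$ and is $O(1/x)$ near $\infty$. Thus $\tau(x)=O\big(|\mu(x)|(1+|x|^{r-1})\big)$, which tends to $0$ at both ends of $zq^{\mathbb Z}$ by (7). The terms $\tau(x)-\tau(qx)$ therefore sum to zero.

By (7), $g$ is holomorphic on $|q|\le|v|\le1$. So the last term equals $\mu(x)g(x)=g(z)$ for the unique $x\in zq^{\mathbb Z}$ with $|q|<|x|<1$, and it vanishes for all other $x$. ∎

### Step 2. Proof of (2)

For a vector of any length, put
$$\delta(z)=\prod_{k<l}z_l\,\theta(z_k/z_l)=\Delta(z)\prod_{k\ne l}(qz_k/z_l)_\infty .$$
This function is antisymmetric, and
$$\delta(qz_1,z_2,\dots)=\delta(z)\prod_{l>1}(-z_l/z_1). \tag{9}$$

Fix generic $z_1,\dots,z_n$. Let $\mathcal V$ be the space of holomorphic functions on $\mathbb C^*$ with $\vartheta(qv)=(AZt)^{-1}(-qv)^{-p}\vartheta(v)$. Any $p$ consecutive Laurent coefficients determine $\vartheta$, so $\dim\mathcal V\le p$. By (9) and (∗), there are $\vartheta_l\in\mathcal V$ such that
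$$\det(\vartheta_l(v_i))_{i,l=1}^p=V^{-p}\,\theta(AZtV)\,\delta(v),\qquad V=v_1\cdots v_p .$$

The functions $h_l(v)=\vartheta_l(v)\prod_{k=1}^n\theta(z_k/v)$ satisfy the hypothesis of Lemma 2 and vanish at $z_1,\dots,z_n$. Let $G_l$ and $g_l$ be the associated functions, and put
$$H(v)=\det(h_l(v_i))=V^{-p}\,\theta(AZtV)\,\delta(v)\prod_{i=1}^p\prod_{k=1}^n\theta(z_k/v_i).$$
Choose generic $w_1,\dots,w_p$ with $H(w)\ne0$, and apply Lemma 1 with $I_{jl}=I_j(h_l)$. We have
$$\det(g_l(w_i))=(-1)^{rp}(At)^p\frac{W^rH(w)}{\prod_iE(w_i)},\qquad \prod_{i=n}^{r-1}C_{i,r-1-i}=(-1)^{rp}(At)^p\,(q^{1-r}B/At)_p .$$
Since $\theta(AZWt)\,\delta(z,w)=\delta(z)W^rH(w)$, Gustafson's sum in $r$ variables gives
$$\Psi_r(z,w)=\frac{(q)_\infty^r\,M\,\delta(z)}{(t,q^{1-r}B/At)_\infty\prod_kE(z_k)}\cdot\frac{W^rH(w)}{\prod_iE(w_i)} .$$
All dependence on $w$ cancels in Lemma 1. Using (6), we obtain
$$F(z;t)=\frac{K}{(t,q^{1-n}B/At)_\infty}\,(-1)^{\binom p2}(q)_\infty^p\det(I_{j-1}(h_l)).$$

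By Andréief's identity,
$$\det(I_{j-1}(h_l))=\frac1{p!}\oint\det(G_l(v_i))\,V\Delta(v)\prod_id^*v_i . \tag{10}$$
Here $\det(G_l(v_i))=H(v)/\prod_{i,j}(b_jv_i,1/a_jv_i)_\infty$, and
$$(-1)^{\binom p2}V^{1-p}\Delta(v)\,\delta(v)=\prod_{i\ne j}(v_i/v_j)_\infty .$$
The substitution $v_i=1/u_i$ now shows that $(-1)^{\binom p2}(q)_\infty^p\det(I_{j-1}(h_l))=\langle\theta(AZt/U)\rangle$. This proves (2) under (7), for generic $z_k$.

By Cauchy's theorem, the integral in (2) does not depend on the choice of $\Gamma$. A given $\Gamma$ remains admissible under small changes of the parameters, so the integral is holomorphic where $M\neq0$. The set of $(a,b,z,t)$ with $|q^{1-n}B/A|<|t|<1$ is connected, and it stays connected when a proper analytic subset is removed. Analytic continuation gives (2) in general.

### Step 3. Proof of (1)

Integrate (2) against $d^*t$ over a circle in the annulus $|q^{1-n}B/A|<|t|<1$, and interchange the integrations. By (4) with $\alpha=AZ/U$ and $\gamma=q^{1-n}BZ/U$,
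$$\oint\frac{\theta(AZt/U)}{(t,q^{1-n}B/At)_\infty}\,d^*t=\frac{(qU/AZ,\,q^{1-n}BZ/U)_\infty}{(q,\,q^{1-n}B/A)_\infty}.$$
This gives (1). ∎

## 4. Proof of Theorem 2, and special cases

Assume first that $|b_j|<1<|a_j|$ for all $j$, and that $b_i/b_j\notin q^{\mathbb Z}$ for $i\ne j$. Take $t$ in the nonempty annulus
$$|q^{1-n}B/A|<|t|<\min(1,|q^{-n}B/A|).$$

The identification of $\langle\theta(AZt/U)\rangle$ with a multiple of (10) is valid for every $t\neq0$. It shows that the integrand $\mathcal I(u)$ of $\langle\theta(AZt/U)\rangle$ is a finite linear combination of products of one-variable functions $f(u)=u^{-m}G_l(1/u)$, with $1\le l,m\le p$. By (8),
$$f(qu)=q^{r-m}\,\frac{At}{B}\prod_{i=1}^r\frac{1-u/a_i}{1-qu/b_i}\;f(u). \tag{11}$$
As $u\to0$, the multiplier tends to a number of modulus at most $|q^nAt/B|<1$. So $f$ decays geometrically on a sequence of circles $|u|=\varepsilon|q|^k$ avoiding its poles, and the residues of $f(u)/u$ at the simple poles $b_jq^k$ decay geometrically as well. The integral is therefore the absolutely convergent sum of the iterated residues of $\mathcal I(u)/U$ at the points $u_i=b_{j_i}q^{\nu_i}$, $\nu_i\ge0$.

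If two of the $j_i$ coincide, the factor $\prod_{i\ne j}(u_i/u_j)_\infty$ makes the residue vanish. By symmetry, the factor $1/p!$ then leaves one residue at $u=b_Jq^\nu$ for each $J$ and $\nu$. The residue at $u=b_J$ is
$$\frac{\theta(AZt/B_J)}{(q)_\infty^p}\prod_{j\in J}\frac{\prod_k\theta(b_jz_k)}{\prod_{i=1}^r(b_j/a_i)_\infty\prod_{i\notin J}(b_i/b_j)_\infty}=\frac{\kappa_J\,\theta(AZt/B_J)}{(q)_\infty^p\,K}.$$

For $v_i=1/u_i$ we have $V\Delta(v)=\pm U^{-p}\Delta(u)$. Hence $\mathcal I(u)/\Delta(u)$ satisfies (11) with $m=p$ in each variable. The residue at $b_Jq^\nu$ is thus $T_J(\nu)(q^nAt/B)^{|\nu|}$ times the residue at $b_J$, and (2) becomes
$$F(z;t)=\sum_{\#J=p}\kappa_J\,\frac{\theta(AZt/B_J)}{(t,q^{1-n}B/At)_\infty}\sum_\nu T_J(\nu)\Big(\frac{q^nAt}{B}\Big)^{|\nu|}. \tag{12}$$

The numbers $T_J(\nu)$ are bounded in $\nu$, so we may take the constant term in $t$ termwise. Apply (4) with $\alpha=AZ/B_J$ and $\gamma=q^{1-n}BZ/B_J$, and note that
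$$\frac{(\alpha)_{-k}}{(\gamma)_{-k}}\Big(\frac{q^nA}{B}\Big)^k=\frac{(q/\gamma)_k}{(q/\alpha)_k}\,q^k .$$
The result is (3).

Because of the factor $q^{|\nu|}$, the series on the right of (3) converge locally uniformly wherever their denominators do not vanish. Analytic continuation extends (3) to the whole connected domain $|q^{1-n}B/A|<1$. ∎

**Rosengren's theorem.** Assume (KM), and write $c_i=b_{n+i}$, $A_0=a_1\cdots a_n$ and $B_0=b_1\cdots b_n$. If $n+i\notin J$, then $\kappa_J$ contains the factor $(q^{-m_i})_\infty=0$. So only $J=\{n+1,\dots,r\}$ remains. For this $J$,
$$A/B_J=q^{|m|}A_0,\qquad B/B_J=B_0,$$
$$\kappa_J=\prod_{i,k=1}^n\frac{(b_i/a_k,qz_k/z_i)_\infty}{(q/a_kz_i,b_iz_k)_\infty}\prod_{k=1}^n\prod_{i=1}^p\frac{(q^{-m_i}b_k/c_i)_{m_i}}{(q^{1-m_i}/c_iz_k)_{m_i}} .$$
The factors $(q^{-m_i})_{\nu_{n+i}}$ in $T_J(\nu)$ make the sum terminate. This is [R1, Theorem 3.1].

**Partial Karlsson–Minton conditions.** Suppose that only $p-k$ of the conditions in (KM) hold. The same argument leaves at most $\binom{n+k}{k}$ terms in (3), each with at most $k$ nonterminating summation indices.

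**Unilateral series.** If $b_kz_k=q$, then $\kappa_J=0$ whenever $k\in J$. Imposing this for $k\le n-1$ turns (3) into a nonterminating Watson-type transformation, which expresses an $(n-1)$-fold unilateral series as a combination of $p+1$ series of dimension $p$. Imposing it for all $k\le n$ leaves one term in (12), and that identity is Kajihara's Euler transformation [K].

## 5. Proof of Theorem 3

**(ii) ⇒ (i).** Take $\rho(x)=\prod_{i=1}^p\theta(b_{n+i}x)/E(x)$. For generic parameters satisfying (KM), the one-term form of (3) shows that
$$S_0(z)\Big/\Big(\prod_k\rho(z_k)\prod_{k,l}(qz_k/z_l)_\infty\Big)$$
depends only on $Z$. By continuity, this holds for all parameters satisfying (KM).

**(i) ⇒ (ii).** By (5), the function
$$D_N(z):=\Delta(z)S_N(z)\prod_kE(z_k)=\sum_{|y|=N}\Delta(zq^y)\prod_ke_{y_k}(z_k)E(z_kq^{y_k})$$
is holomorphic and antisymmetric on $(\mathbb C^*)^n$. Since $e_{y+1}(x)=A(-x)^re_y(qx)$, we have
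$$D_{N+1}(z)=A(-z_1)^rD_N(qz_1,z_2,\dots,z_n).$$
Put $\sigma=\rho E$ and $\varphi_0=(q)_\infty^n\varphi$. Neither is identically zero, and (i) says that $D_0=\delta(z)\varphi_0(Z)\prod_k\sigma(z_k)$.

*The function $\sigma$ is a theta function of order $p$.* By (9),
$$D_1(z)=-AZ\,\varphi_0(qZ)\,\lambda(z_1)\,\delta(z)\prod_k\sigma(z_k),\qquad \lambda(x)=\frac{(-x)^p\sigma(qx)}{\sigma(x)} .$$
Since $D_1/\delta$ is symmetric and $n\ge2$, $\lambda$ is a nonzero constant. Induction in both directions then gives
$$D_N(z)=\delta(z)\,\varphi_N(Z)\prod_k\sigma(z_k)\qquad(N\in\mathbb Z),$$
where $\varphi_{N+1}(Z)=-\lambda AZ\varphi_N(qZ)$.

Fix $\zeta\in\mathbb C^*$. For a dense set of $(z_2,\dots,z_n)$, all the functions $\delta(z)\varphi_N(Z)$ are finite and nonzero at $z_1=\zeta$. As $D_0$ is holomorphic, $\sigma$ has no pole at $\zeta$. Thus $\sigma$ is holomorphic on $\mathbb C^*$ and satisfies $\sigma(qx)=\lambda(-x)^{-p}\sigma(x)$. By the argument principle it has exactly $p$ zeros modulo $q^{\mathbb Z}$, counted with multiplicity.

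*The function $\sigma$ divides $E$.* Let $\zeta$ be a zero of $\sigma$ of order $m$, and let $0\le d<m$. Then $\partial_{z_1}^dD_N(\zeta,z_2,\dots,z_n)=0$ for every $N$, first on the dense set above and hence everywhere. Put
$$\mathbf f(x)=E(x)\big(\psi_0(x),\dots,\psi_{n-1}(x)\big).$$
By (6), $\sum_ND_N(z)t^N=\det(\mathbf f(z_1),\dots,\mathbf f(z_n))$, with locally uniform convergence. Therefore
$$\det\big(\mathbf f^{(d)}(\zeta),\mathbf f(z_2),\dots,\mathbf f(z_n)\big)=0\qquad\text{for all }z_2,\dots,z_n .$$
Since $D_0\not\equiv0$, the vectors $\mathbf f(x)$ span $\mathbb C^n$ for all $t$ outside a discrete subset of the annulus of convergence. So $\mathbf f^{(d)}(\zeta)=0$ for those $t$, and by continuity for all $t$ in the annulus. The constant term in $t$ of the first component of $\mathbf f$ is $E$. Hence $E$ vanishes to order at least $m$ at $\zeta$.

*Pairing the parameters.* Let $\zeta q^{\mathbb Z}$ be an orbit of zeros of $\sigma$ of multiplicity $m$. List the $b_j$ that lie in $\zeta^{-1}q^{\mathbb Z}$ as $\zeta^{-1}q^{\beta_l}$, with $\beta_1\le\beta_2\le\cdots$. List the $a_j$ that lie in this set as $\zeta^{-1}q^{\alpha_l}$, with $\alpha_1\ge\alpha_2\ge\cdots$. Counting the order of $E$ at $\zeta q^{-k}$ gives
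$$\#\{l:\beta_l\le k\}+\#\{l:\alpha_l>k\}\ge m\qquad(k\in\mathbb Z).$$
Letting $k\to\infty$ shows that there are at least $m$ of the $\beta_l$. For $1\le l\le m$, take $k=\beta_l-1$. The first count is then at most $l-1$, so $\alpha_{m-l+1}$ exists and $\alpha_{m-l+1}\ge\beta_l$.

This gives $m$ disjoint pairs $(a_i,b_j)$ with $a_i/b_j\in\{1,q,q^2,\dots\}$. Different orbits involve different parameters, and their multiplicities add up to $p$. This proves (ii). ∎

## 6. The root system $C_n$

In this section we redefine $a,E,M,\psi_i$ and the auxiliary functions. Fix $s$ with $s^2=q$, let $a\in(\mathbb C^*)^{2r+2}$, and put
$$\chi(x)=x+x^{-1},\qquad E(x)=\prod_{j=1}^{2r+2}(sa_jx,sa_j/x)_\infty,\qquad M=\prod_{i<j}(a_ia_j)_\infty,$$
$$\Delta_C(z)=\prod_k(z_k^{-1}-z_k)\prod_{k<l}\big(\chi(z_l)-\chi(z_k)\big).$$
Let $\Phi_n$ be the root system $C_n$. As $\beta$ runs over $\Phi_n$, the monomial $z^\beta$ runs over $z_k^{\pm2}$ and $z_k^{\pm1}z_l^{\pm1}$ with $k<l$. Define
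$$S^C(z)=\sum_{y\in\mathbb Z^n}\frac{\Delta_C(zq^y)}{\Delta_C(z)}\,A^{|y|}\prod_{k=1}^n\prod_{j=1}^{2r+2}\frac{(sz_k/a_j)_{y_k}}{(sa_jz_k)_{y_k}} .$$
Rosengren [R2] treats the case in which $p$ disjoint pairs of the $a_j$ have products in $\{1,q^{-1},q^{-2},\dots\}$. His normalization of the parameters corresponds to $s/a_j$. In the following formula, his case is a limit in which $M$ vanishes and the contour is pinched.

**Theorem 4.** *Suppose that $|A|<|q|^n$ and that $a_ia_j\notin\{1,q^{-1},q^{-2},\dots\}$ for all $i,j$. Let $\Gamma$ have winding number $1$ about $0$ and all $a_jq^m$, and winding number $0$ about all $q^{-m}/a_j$, where $m\ge0$. Then*
$$S^C(z)=\frac{(q)_\infty^r\,M\prod_{\beta\in\Phi_n}(qz^\beta)_\infty}{2^p\,p!\,(q^{-n}A)_\infty\prod_kE(z_k)}\int_{\Gamma^p}\prod_{\beta\in\Phi_p}(u^\beta)_\infty\prod_{i=1}^p\frac{\prod_{k=1}^n\theta(su_iz_k)\theta(su_i/z_k)}{\prod_{j=1}^{2r+2}(a_ju_i,a_j/u_i)_\infty}\,d^*u_i . \tag{13}$$

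For a scalar $z$, define
$$\mu(zq^y)=A^y\prod_j\frac{(sz/a_j)_y}{(sa_jz)_y},\qquad \psi_i(z)=\sum_{x\in zq^{\mathbb Z}}\mu(x)(x^{-1}-x)\chi(x)^i .$$
We have $\mu(zq^{\pm k})=O(|A|^k)$ as $k\to+\infty$. So $\psi_i$ converges absolutely for $|A|<|q|^{i+1}$, and $\Delta_C(z)S^C(z)=\Psi_n(z)$.

By analytic continuation as in §3, it suffices to prove (13) when $|a_j|<1$ for all $j$, $|A|<|q|^r$, and the $z_k$ are generic. Here *generic* means that $|z|^2\notin|q|^{\mathbb Z}$ and $E$ has no zero on $zq^{\mathbb Z}$. We make these assumptions from now on.

**Lemma 3.** *Let $h$ be holomorphic on $\mathbb C^*$ with $h(1/u)=-h(u)$ and $h(qu)=(qu^2)^{-r-1}h(u)$. Put*
$$G(u)=\frac{h(u)}{\prod_j(a_ju,a_j/u)_\infty},\quad I_j(h)=\oint_{|u|=1}G(u)(u^{-1}-u)\chi(u)^j\,d^*u,\quad g(x)=\frac{(s/x)^{r+1}h(x/s)}{E(x)} .$$
*Then, for generic $z$,*
$$2g(z)=\sum_{i+j\le r-1}C_{ij}\,\psi_i(z)\,I_j(h).$$
*The constants $C_{ij}$ do not depend on $h$ or $z$, and $C_{i,r-1-i}=s^{i+1}(1-q^{-i-1}A)$.*

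*Proof.* Let $P(u)=u^{-r-1}\prod_j(1-a_ju)$. The definitions give
$$g(x)=P(x/s)G(x/s)=P(1/sx)G(sx),\qquad \mu(qx)P(sx)=\mu(x)P(1/sx). \tag{14}$$
Hence $g(1/x)=-g(x)$, and $\mu(x)g(x)=g(z)$ on $zq^{\mathbb Z}$. Consider
$$R(x,u)=(u^{-1}-u)\left[\frac{P(x/s)}{\chi(x/s)-\chi(u)}-\frac{P(1/sx)}{\chi(sx)-\chi(u)}\right]-(x^{-1}-x)\left[\frac{P(u)}{\chi(x)-\chi(su)}-\frac{P(1/u)}{\chi(x)-\chi(u/s)}\right].$$
This function changes sign under $x\mapsto1/x$ and under $u\mapsto1/u$.

Since $\chi(x)-\chi(u)=x^{-1}(1-xu)(1-x/u)$, the only possible poles of $R$ in $(\mathbb C^*)^2$ are simple poles along $x=su$ and its images under these two inversions. Along $x=su$, the first and third terms have polar parts $\pm P(u)/(1-x/su)$, which cancel. So $R$ is a Laurent polynomial, and its antisymmetry gives
$$R(x,u)=(x^{-1}-x)(u^{-1}-u)\sum_{i,j\ge0}C_{ij}\,\chi(x)^i\chi(u)^j .$$
Put $x=1/(\lambda\xi)$ and $u=1/(\lambda\eta)$, and let $\lambda\to\infty$. The definition of $R$ gives
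$$\lambda^{-r-1}R\longrightarrow\xi\eta\left[s\,\frac{(s\xi)^r-\eta^r}{s\xi-\eta}-\frac As\,\frac{(\xi/s)^r-\eta^r}{\xi/s-\eta}\right].$$
Therefore $C_{ij}=0$ for $i+j\ge r$, and $C_{i,r-1-i}$ has the stated value.

It remains to sum $\mu(x)\oint_{|u|=1} G(u)R(x,u)\,d^*u$ over $x\in zq^{\mathbb Z}$. Put
$$c(x)=\oint_{|u|=1}\frac{G(u)(u^{-1}-u)}{\chi(x)-\chi(u)}\,d^*u,\qquad \tau(x)=\mu(x)P(x/s)\,c(x/s).$$
By (14), the summand equals
$$\tau(x)-\tau(qx)+\mu(x)(x^{-1}-x)\Big(\oint_{|v|=1/|s|}-\oint_{|v|=|s|}\Big)\frac{g(v)}{\chi(x)-\chi(v)}\,d^*v .$$
Since $\tau(zq^{\pm k})=O(|q^{-r}A|^k)$, the terms $\tau(x)-\tau(qx)$ sum to zero.

The function $g$ is holomorphic on $|s|\le|v|\le1/|s|$, and exactly one $x\in zq^{\mathbb Z}$ lies in this annulus. For that $x$, each of the poles $v=x^{\pm1}$ contributes $\mu(x)g(x)=g(z)$. For all other $x$ the last term vanishes. ∎

*Proof of Theorem 4.* The case $p=0$ is Gustafson's sum, so let $p\ge1$. Put
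$$\delta_C(z)=\Delta_C(z)\prod_\beta(qz^\beta)_\infty=\prod_kz_k^{-1}\theta(z_k^2)\prod_{k<l}z_l^{-1}\theta(z_lz_k)\theta(z_l/z_k).$$
Let $\mathcal V$ be the space of holomorphic functions on $\mathbb C^*$ with $\vartheta(1/u)=-\vartheta(u)$ and $\vartheta(qu)=(qu^2)^{-p-1}\vartheta(u)$. The Laurent coefficients $\gamma_m$ of such a function satisfy
$$\gamma_{-m}=-\gamma_m,\qquad \gamma_{m+2p+2}=q^{m+p+1}\gamma_m .$$
So $\gamma_0=\gamma_{p+1}=0$, and $\gamma_1,\dots,\gamma_p$ determine the function. Thus $\dim\mathcal V\le p$.

The function $\delta_C(u_1,\dots,u_p)$ is antisymmetric and lies in $\mathcal V$ in each variable. By (∗), it equals $\det(\vartheta_l(u_i))$ for some $\vartheta_l\in\mathcal V$. The functions
$$h_l(u)=\vartheta_l(u)\prod_{k=1}^n\theta(suz_k)\theta(su/z_k)$$
satisfy the hypotheses of Lemma 3, and the associated $g_l$ vanish at $z_1,\dots,z_n$.

Apply Lemma 1 to the functions $2g_l$, with generic $w_1,\dots,w_p$. We may assume $\delta_C(z,w)\ne0$. Put $e=(n+1)+(n+2)+\dots+r$. From
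$$\delta_C(w/s)=(-s)^{-p(p+1)/2}W^{p+1}\delta_C(w),$$
$$\delta_C(z,w)=\delta_C(z)\,\delta_C(w)\,W^{-n}\prod_{i,k}\theta(w_iz_k)\theta(w_i/z_k),$$
we obtain
$$\det(2g_l(w_i))=2^p(-1)^{p(p+1)/2}s^e\,\frac{\delta_C(z,w)}{\delta_C(z)\prod_iE(w_i)} .$$
Also $\prod_{i=n}^{r-1}C_{i,r-1-i}=s^e(q^{-r}A)_p$, and Gustafson's $C_r$ sum gives
$$\Psi_r(z,w)=\frac{(q)_\infty^r\,M\,\delta_C(z,w)}{(q^{-r}A)_\infty\prod_kE(z_k)\prod_iE(w_i)} .$$
Lemma 1 therefore yields
$$\Delta_C(z)S^C(z)=\frac{(q)_\infty^r\,M\,\delta_C(z)}{2^p\,(q^{-n}A)_\infty\prod_kE(z_k)}\,(-1)^p\det(I_{j-1}(h_l)).$$
Andréief's identity, together with
$$(-1)^p\Delta_C(u)\,\delta_C(u)=\prod_{\beta\in\Phi_p}(u^\beta)_\infty,$$
turns this into (13). ∎

**The identity of Okazaki and Smith.** For scalar $z$ we have $\mu(zq^y)E(z)=(z^{2y}q^{y^2})^{r+1}E(zq^y)$. Together with the quasi-periodicity of $\delta_C$, this gives
$$\frac{S^C(z)\prod_kE(z_k)}{(q)_\infty^n\prod_{\beta}(qz^\beta)_\infty}=\frac1{(q)_\infty^n}\sum_{y\in\mathbb Z^n}\frac{\prod_k\big(z_k^{2y_k}q^{y_k^2}\big)^pE(z_kq^{y_k})}{\prod_{\beta\in\Phi_n}\big(q\,(zq^y)^\beta\big)_\infty}.$$
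The right side is the Dirichlet half-index of the $USp(2n)$ theory with $2r+2$ fundamentals in [OS, §2.2.2]. Formula (13) equates it with the Neumann half-index of the dual $USp(2p)$ theory, for all $n$ and $p$ and with independent flavour parameters. For example, $n=p=1$ with all $a_j$ equal is the equality of (2.36) and (2.37) in [OS].
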